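# Asymptotically Exact Exclusion Statistics for the k-mers Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

The entropy of a lattice gas of straight rods of length $k$ ($k$-mers) on the square lattice is determined for large $k$ at every coverage $\theta$, without any hypothesis on the exclusion of states. The relative error tends to zero uniformly in $\theta$. The entropy follows the one-dimensional law up to $1-\theta\simeq k^{-2}\ln k$, and a straight line from there to saturation. The adsorption isotherm and the exclusion spectrum follow. In particular, near $\beta\mu=k\ln(k/\ln k)$ the vacancy density falls from $(1+o(1))k^{-2}\ln k$ to $o(k^{-2}\ln k)$. This proves, in the limit $k\to\infty$, the location and size of the jump conjectured by Shah, Dhar and Rajesh. In dimension $d\ge4$, the entropy at saturation is shown to be at least $c_d\,k^{-1-1/(d-2)}$. This disproves the conjecture of Dhar and Rajesh that it is asymptotic to $k^{-2}\ln k$ in every dimension.

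# 1. Introduction

A polyatomic molecule adsorbed on a crystal blocks several sites, and its shape enters the thermodynamics through the entropy. The simplest model of this effect is a gas of non-overlapping rods on a lattice. It is solved in one dimension [1], where it obeys Haldane's fractional statistics with exclusion parameter $g=k$ [2,3]. On the square lattice several rods can exclude the same state, and no exact solution at general coverage is known.

The **Multiple Exclusion Statistics** of Riccardo and collaborators [4,5], later extended to mixtures [6], treats this overlap through a conjecture on the number of states that remain available. It agrees well with simulations of short rods. It has no error estimate, and it departs from the simulations when the rods align [5].

For long rods, Ghosh and Dhar [7] proposed three regimes: isotropic, nematic, and disordered again near saturation. The rigorous results concern the two ends of the coverage range. Disertori and Giuliani [8] proved nematic order for activities $k^{-2}\ll z\ll k^{-1}$, where the coverage is still small, and He [9] recently made their argument quantitative. At exactly $\theta=1$, Dhar and Rajesh [10] combined a strip construction with the upper bound of Gagunashvili and Priezzhev [11] to show that the entropy per site is asymptotic to $k^{-2}\ln k$. They conjectured the same law in all dimensions.

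For the coverages in between, Shah, Dhar and Rajesh [12] drew a tangent from the saturation entropy to the entropy of perfectly aligned rods. They conjectured that this construction is asymptotically exact, and so predicted a first-order transition at $\beta\mu\simeq k\ln(k/\ln k)$. The construction gives a lower bound on the entropy. A matching upper bound has been missing.

In this work we prove that upper bound on the square lattice. Section 2 fixes the notation. Section 3 states the result and proves it away from saturation, and Section 4 treats the region near saturation. Section 5 derives the isotherm and the exclusion spectrum and compares them with the earlier statistics. Section 6 shows that the saturation law fails in four or more dimensions.

# 2. Statistical Mechanics of the k-mer Lattice Gas

## 2.1 Entropy and exclusion spectrum

Let $k\ge3$. Consider a square box of side $kL$, with $M=k^2Q$ sites, where $Q=L^2$. A **configuration** is a set of disjoint horizontal or vertical rods inside the box, each covering $k$ consecutive sites. The **first site** of a rod is its leftmost or lowest site. With $N$ rods there are $h=M-kN$ **vacancies**, and the coverage is $\theta=kN/M$. If $W(N)$ counts the configurations, the entropy per site is ($k_B=1$)

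$$S(\theta)=\lim_{L\to\infty}M^{-1}\ln W(\lfloor\theta M/k\rfloor). \tag{2.1}$$

The limit exists and is concave, by the usual juxtaposition of boxes [13]. We set the adsorption energy to zero. At activity $z=e^{\beta\mu}$, an **equilibrium coverage** is a maximizer of $S(\theta)+(\theta/k)\ln z$. It is nondecreasing in $z$.

There are two single-particle states per site, so the occupation number is $n=\theta/g$ with $g=2k$. The fraction $P_\circ$ of available states and the **exclusion spectrum** $\mathcal G$, the mean number of states excluded per particle, obey the exact relations [4,5]

$$P_\circ=n/z,\qquad \mathcal G=(1-P_\circ)/n. \tag{2.2}$$

## 2.2 Fractional statistics in one dimension

Throughout, $0<t<1$ and $w=1-t$. A line with $N$ rods and $h$ vacancies has $\binom{N+h}{N}$ configurations. Hence

$$S^{1D}(\theta)=\inf_{0<t<1}\Big[-\frac{\theta}{k}\ln t-(1-\theta)\ln w\Big]. \tag{2.3}$$

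For $0<\theta<1$ the infimum is attained at $t=\theta/[\theta+k(1-\theta)]$. The isotherm has the parametric form

$$z=\frac{t}{w^k},\qquad \frac{\theta}{1-\theta}=\frac{kt}{w}. \tag{2.4}$$

## 2.3 Two counting inequalities

For $x>0$, $y\ge1$ and $\Delta\ge0$,

$$\sum_{i\le\Delta}\binom Ti x^i\le y^\Delta(1+x/y)^T\le y^\Delta e^{Tx/y}. \tag{2.5}$$

We also use the **Sauer–Shelah lemma** [14]. A family of binary strings of length $T$ *shatters* a set of coordinates if every binary pattern on those coordinates occurs in the family. If no shattered set has more than $\Delta$ elements, the family has at most $\sum_{i\le\Delta}\binom Ti$ members.

The letter $C$ denotes absolute constants.

# 3. An Asymptotically Exact Statistics for the Adsorption of k-mers

## 3.1 The entropy at all coverages

Define

$$t_*=k^{-1/k},\qquad w_*=1-t_*,\qquad \theta_*=\frac{kt_*}{kt_*+w_*}. \tag{3.1}$$

Then $w_*\le k^{-1}\ln k$. For large $k$, $w_*\sim k^{-1}\ln k$ and $1-\theta_*\sim k^{-2}\ln k$. Restricting the infimum in (2.3) to $t\le t_*$ gives the concave function

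$$\widehat S(\theta)=\begin{cases}S^{1D}(\theta),&\theta\le\theta_*,\\[2pt] \theta\,k^{-2}\ln k-(1-\theta)\ln w_*,&\theta\ge\theta_*.\end{cases} \tag{3.2}$$

This is the tangent construction of [12], with $\widehat S(1)=k^{-2}\ln k$.

**Theorem 1.** *For all $k\ge3$ and $0\le\theta\le1$,*

$$-1-\ln\ln k\le k^2\big[S(\theta)-\widehat S(\theta)\big]\le E(\theta), \tag{3.3}$$

*where*

$$E(\theta)=\min\Big\{2+10\sqrt{\frac{k\theta}{1-\theta}},\ \ C\big[\ln k+k^2(1-\theta)\big]^{4/5}\Big\}. \tag{3.4}$$

*For $\theta\le\theta_*$ the left side of (3.3) can be replaced by $0$.*

## 3.2 Lower bound

This part follows [7,10,12]. Using only horizontal rods gives $S\ge S^{1D}$.

Next, fill each strip of height $k$ with single vertical rods and with $k\times k$ stacks of horizontal rods. These fillings correspond to one-dimensional configurations, with the vertical rods in the role of vacancies. Therefore, for any $0<\theta'<1$,

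$$k^2S(1)\ge kS^{1D}(\theta')\ge\theta'\ln[k(1-\theta')].$$

The choice $\theta'=1-1/\ln k$ gives $k^2S(1)\ge\ln k-\ln\ln k-1$. Concavity of $S$ on $[\theta_*,1]$ completes the lower bound.

## 3.3 Upper bound away from saturation

Scan the box row by row, from the bottom left. The first site not yet accounted for is vacant, or starts a horizontal rod, or starts a vertical rod. Giving these options probabilities $w,t/2,t/2$ shows that $W(N)(t/2)^Nw^h\le1$. Thus

$$S(\theta)\le S^{1D}(\theta)+(\theta/k)\ln2. \tag{3.5}$$

To remove the $\ln 2$ we use the exclusion between nearby perpendicular rods, which also underlies [8]. Divide the box into $Q$ cells of side $k$. Divide each cell into $m\times m$ rectangles with sides at most $\lceil k/m\rceil$, where $m\le k$. Within a cell, no vertical rod starts below and to the right of the first site of a horizontal rod, since the two would cross.

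Let $\mathcal D$ be the set of rectangles of the cell lying weakly below and weakly to the right of one in which a horizontal rod starts. It is a Young diagram, so there are at most $4^m$ possibilities. No horizontal rod starts outside $\mathcal D$. No vertical rod starts in a rectangle whose upper-left diagonal neighbour belongs to $\mathcal D$. At most one rectangle on each diagonal escapes both restrictions, and these rectangles contain at most $8k^2/m$ sites.

Fix the diagrams and repeat the scan with weights $w,t,t$. The allowed weights sum to $1+t$ at these exceptional sites, and to at most $1$ elsewhere. Hence

$$W(N)\,t^Nw^h\le\big[4^m(1+t)^{8k^2/m}\big]^Q.$$

With $m=\lceil k\sqrt t\,\rceil$, the right side is at most $\exp[Q(2+10k\sqrt t)]$. The minimizer in (2.3) satisfies $t\le\theta/[k(1-\theta)]$, and $S^{1D}\le\widehat S$. This proves the first bound in (3.4).

# 4. Counting of States near Saturation

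Near saturation there are two sources of entropy: the motion of vacancies and the rearrangement of fully packed regions. We show that, to leading order, each rod contributes to only one of them. We first recover every rod approximately from data on a sparse set of lines. We then place the rods exactly, by a count that is essentially one-dimensional.

## 4.1 Configurations at finite resolution

For $1\le s\le k$, an **$s$-grid** is a $k$-periodic partition of $\mathbb Z$ into intervals of at most $s$ integers, with $m=\lceil k/s\rceil$ intervals per period. We use it for both coordinates. Products of two intervals are called **blocks**. The **grid lines** are the rows and columns whose index is the last element of an interval. By averaging over the $k$ translates of a fixed grid, every configuration has a translate with at most $2mh/k\le4h/s$ vacancies on its lines.

The blocks form a coarse square lattice. A rod with first site $v$ and direction $e$ defines a **link**: the segment of coarse length $m$ from the block of $v$ to the block of $v+ke$. Let $\Gamma_s$ be the simple graph whose edges are the links and whose vertices are their ends. Several rods may share an edge, but they lie on different lattice lines.

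A rod covers its line completely in every block strictly inside its link. Since the rods are disjoint, two properties follow.

**(X)** No block is strictly inside both a horizontal and a vertical link.

**(Y)** Each unit segment of the coarse lattice lies on the links of at most $s$ rods. Indeed, all these rods cover the last site of their line in the left or lower block of the segment.

**Lemma 1.** *One can make $\Gamma_s$ a forest by deleting at most $16s^2Q$ edges. These carry at most $16s^3Q$ rods.*

*Proof.* Group the blocks into cells of $m\times m$ blocks. The graph lies in an $(L+1)\times(L+1)$ array of cells, and each edge joins corresponding blocks of adjacent cells. Call a vertex *straight* if it has both an upward and a downward edge. Call a horizontal edge *bad* if its closed segment contains a straight vertex.

In one cell, consider the straight vertices that lie on edges leaving through the right side. Suppose that two of them, $A$ and $A'$, differ in both coordinates, with $A$ to the left. The horizontal edge through $A$ then crosses one of the vertical edges at $A'$, contradicting (X). So these vertices lie in a single row or a single column. In the second case there are at most $s$ of them, by (Y) at the top of the cell.

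In either case they occupy at most $s$ rows, and so lie on at most $s^2$ edges leaving to the right. The left side is treated in the same way. There are thus at most $2s^2(L+1)^2$ bad edges. Delete them.

Call a vertical path a *stem* if a remaining edge, an *arm*, goes to the right from each of its ends. Every remaining cycle contains a stem and its arms, in its leftmost column. The ends of a stem are not straight, so different stems share no edge.

We count the stems in one column of cells. By (Y), the stems in each coarse column can be coloured with $s$ colours so that stems of equal colour have disjoint interiors.

Now take two stems in different coarse columns. The arms of the left stem pass over the column of the right stem. They cannot meet its interior, because this would violate (X) or make the arm bad. Hence the vertical ranges of all stems of one colour are pairwise nested or have disjoint interiors. Each range occurs at most $s$ times, by (Y) applied to the upper arms.

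The lengths of the ranges are positive multiples of $m$. By induction on $j$, a range of length $jm$ contains at most $2j-1$ distinct ranges of its colour, including itself. Each colour therefore has at most $2(L+1)$ distinct ranges. In total there are at most $2s^2(L+1)^2$ stems.

Deleting one arm of each stem destroys all cycles. The number of deleted edges is at most $4s^2(L+1)^2\le16s^2Q$. ∎

## 4.2 Reconstruction from a frame and from vacancies

Fix a residue $\rho$ modulo $k$. The **frame** consists of the rows and columns with index congruent to $\rho$. The **frame data** are the vacancies on these lines and the rods lying along them, which we call *frame rods*. For full coverings, the use of such data is due to Gagunashvili and Priezzhev [11]. The graphs below are a variant of Temperley's correspondence between dimers and trees [15].

Every rod meets exactly one perpendicular frame line, at a site called its **pin**. The frame data determine the pins and directions of all rods. We use these to label the rods. The **$s$-picture** of a configuration is the list of the links of its labelled rods.

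Let $a$ be a coset of $k\mathbb Z^2$ that is not on the frame. If a rod lies on a line meeting $a$, its pin is strictly between two consecutive sites $p$ and $p+ke$ of $a$. The rod covers exactly one of them. Join these two sites by an edge.

The resulting graph $H_a$ depends only on the frame data. A configuration orients each edge towards the site that its rod covers. Covered sites have in-degree one, and all other sites have in-degree zero. It follows that every cycle of $H_a$ is directed and that distinct cycles of $H_a$ are disjoint. Each cycle has two possible orientations.

**Lemma 2.** *Consider a family of configurations with the same frame data and the same vacancies on the lines of an $s$-grid. Suppose that the frame and these lines contain at most $h'$ vacancies. Suppose also that, over all cosets on the grid lines, at most $T$ cycles take both orientations in the family. Then, for any $J>0$, the number of $s$-pictures in the family is at most*

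$$\sum_{i\le\Delta}\binom Ti,\qquad \Delta=\min\{Q,\ Jh'+Q/J\}. \tag{4.1}$$

*Proof.* (a) *The orientations of the cycles determine the picture.* For a coset on the grid lines, all in-degrees are fixed. Two orientations with equal in-degrees differ on a union of cycles. So the orientations of the cycles, together with the frame data, determine which rod covers each site of the grid lines. The first perpendicular grid line met by a rod identifies the block of its first site, and hence its link.

(b) *The cycles of a shattered set are disjoint plane curves.* Suppose that two of them meet. They belong to different cosets and share a lattice site $p$. Let $R$ and $R'$ be the rods of edges through $p$ in the two cycles. A rod covers every site between its pin and the head of its edge. So one orientation of the first cycle forces $R$ to cover $p$, and one orientation of the second forces $R'$ to cover $p$.

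If $R\ne R'$, these two orientations cannot occur together. If $R=R'$, the two edges begin at different sites on the same side of the pin, and covering the farther site forces covering the nearer one. In both cases one of the four patterns is missing.

(c) *Each cycle encloses one of the $h'$ vacancies.* Let $a=(x,y)+k\mathbb Z^2$. Keep only the sites with abscissa congruent to $x$ or $\rho$ and ordinate congruent to $y$ or $\rho$. They form a rectangular lattice contained in $a$ and the frame. Each rod covers either none of these sites or two adjacent ones.

The kept sites on the cycle are its vertices and pins, and they are covered in pairs by its own rods. Every other rod therefore covers an even number of kept sites strictly inside the cycle. These inner sites correspond to the interior vertices, edges and faces of the enclosed polyomino of $k\times k$ squares. By Euler's formula their number is odd. One of them is vacant.

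(d) *There are at most $\Delta$ disjoint cycles.* Assign to each cycle of a disjoint collection the region inside it and outside the cycles nested within it. These regions are disjoint.

Let a cycle have height $jk$. A generic horizontal line within this height meets its region in a positive length, which is a multiple of $k$. The region therefore has area at least $jk^2$, and $\sum j\le Q$. So there are at most $Q$ cycles, and at most $Q/J$ with $j>J$. The cycles around a given vacancy are nested and have different heights. By (c), at most $Jh'$ cycles have $j\le J$.

The Sauer–Shelah lemma now gives (4.1). ∎

## 4.3 The number of configurations

Fix $N>0$ and put

$$u=\ln k+\frac hQ,\qquad s=\lceil u^{1/4}\rceil,\qquad r=\min\{k,\lceil u^3\rceil\},\qquad t=\min\Big\{\frac N{N+h},\,t_*\Big\}. \tag{4.2}$$

Then $1<u\le2k^2$, $s\le k$ and $h\le uQ$. Also $Nw\le\max\{h,Nw_*\}\le uQ$.

**Choice of grids and frame.** For each configuration choose translates of an $r$-grid and of an $s$-grid with at most $4h/r$ and $4h/s$ vacancies on their lines. Call a component of $\Gamma_s$ **frozen** if none of its vertex blocks contains a vacancy. Let $N_0$ be the number of rods in frozen components. At most $h$ components are not frozen.

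For a given $\rho$, let $K$ be the number of components of $\Gamma_s$ that contain a frame rod, and let $B$ be their total number of edges. Let $h_F$ be the number of vacancies on the frame.

Each rod is a frame rod for exactly one $\rho$. The vertex blocks of a component are congruent modulo $k$, so the component contains a frame rod for at most $2s$ values of $\rho$. Averaging over $\rho$ gives

$$\langle K\rangle\le\frac{N_0+2sh}{k},\qquad \langle B\rangle\le\frac{2sN}{k}\le2sQ,\qquad \langle h_F\rangle\le\frac{2h}{k}.$$

Since $u\le2k^2$, both $su\,k^{-1}\ln k$ and $u\,k^{-1}\ln^2k$ are at most $Cu^{4/5}$. We can therefore choose $\rho$ so that

$$\Phi:=K\ln k+B\ln(250s)+4h_F\ln^2k\le\frac{N_0}{k}\ln k+CQu^{4/5}. \tag{4.3}$$

Sort the configurations by the two translates, by $\rho$, and by $N_0,K,B,h_F$. There are at most $k^3(M+1)^4$ classes. We count one class in four steps.

**Step 1: the frame rods.** In each of the $K$ components mark the first site of one frame rod. The frame has at most $2kQ$ sites, so by (2.5) there are at most $k^Ke^{2Q}$ sets of marks.

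Describe each component by a walk from its marked block that traverses every edge twice, followed by an end symbol. Together these form a word of length $2B+K\le3B$ in five symbols. Each edge carries at most one frame rod, whose absence or position takes at most $s+1\le2s$ values. The number of possible sets of frame rods is thus at most

$$k^K(250s)^Be^{2Q}. \tag{4.4}$$

**Step 2: the $r$-picture.** Specify the vacancies on the frame and on the lines of the $r$-grid. There are at most $h'=h_F+4h/r$ of them. By (2.5) with $y=k^2$, there are at most $k^{2h'}e^Q$ choices.

Apply Lemma 2 with $T=M$ and $J=\ln k$, and use (2.5) again. There are at most $\exp(2h'\ln^2k+3Q)$ pictures. Steps 1 and 2 together have at most

$$\exp\Big(\Phi+\frac{16h\ln^2k}{r}+6Q\Big)\le k^{N_0/k}\exp\big(CQu^{4/5}\big) \tag{4.5}$$

outcomes. Here we used (4.3) and $u\,r^{-1}\ln^2k\le1+u\,k^{-1}\ln^2k$.

**Step 3: the $s$-picture.** Call a site *undecided* if it lies on the line of a rod, in one of the two end blocks of that rod's $r$-link. There are at most $2rN$ undecided sites. For every other site, the $r$-picture tells whether it is vacant.

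Let $Y$ be the set of vacant undecided sites on the lines of the $s$-grid. Then $|Y|\le4h/s$. By (2.5) with $y=ru$, the possible sets $Y$ satisfy

$$\sum_Yw^{|Y|}\le(ru)^{4h/s}e^{2Nw/u}\le(ru)^{4h/s}e^{2Q}. \tag{4.6}$$

Given $Y$, all vacancies on the lines of the $s$-grid are known, so Lemma 2 applies. To bound $T$, consider a cycle of some $H_a$ whose orientation is not fixed by the $r$-picture. For each of its edges $\{p,p+ke\}$, the site $p$ must lie in the same $r$-block as the first site of the rod. The cycle therefore projects onto a cycle of $\Gamma_r$, and it uses one of the at most $16r^3Q$ rods of Lemma 1.

Each such rod offers at most $r$ sites $p$, and each site is a vertex of at most one cycle. Hence we may take $T=16r^4Q$. By (4.1) and (2.5), the number of $s$-pictures for each $Y$ is at most

$$r^{4Q}e^{16Q}. \tag{4.7}$$

**Step 4: the exact positions.** The $s$-picture determines which components are frozen. Indeed, the total number of sites that a rod covers in its two end blocks does not depend on its exact position, and the sites it covers in other blocks are known. So the number of vacancies in the vertex blocks of each component is known.

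Apply Lemma 1 to $\Gamma_s$, and specify the positions of the rods on the deleted edges. This gives at most

$$s^{16s^3Q} \tag{4.8}$$

choices. The remaining edges form a forest. Remove them one leaf at a time, in an order fixed by the picture, placing the rods of each edge as it is removed.

Let $A$ be the current leaf. Call a site of $A$ *free* if it is in the box, is not in $Y$, and is covered neither by a rod already placed nor by a rod whose link has $A$ strictly inside. The free sites are known.

Let $R$ be a rod on the only remaining edge at $A$. On the line of $R$, take the longest run of free sites in $A$ that starts at the side facing the other end of the edge. The rod covers an initial part of this run, possibly empty. Let $i_R\ge0$ be the number of sites left over. This integer determines the position of $R$.

No other rod can cover the leftover sites, so they are vacancies outside $Y$. Different rods give different vacancies, because rods on one edge lie on different lines and each block is removed as a leaf only once. Thus

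$$\sum_Ri_R\le h-|Y|,\qquad i_R=0\ \text{ in frozen components}.$$

At most $N-N_0$ of the integers $i_R$ can vary. Since $\sum_{i\ge0}w^i=1/t$, the number of sequences $(i_R)$ is at most

$$t^{-(N-N_0)}\,w^{-(h-|Y|)}. \tag{4.9}$$

**Collecting the factors.** Multiply (4.5), (4.7), (4.8) and (4.9), and sum over $Y$ with (4.6). The right side of (4.6) and the factors (4.7) and (4.8) are each at most $\exp[CQu^{3/4}\ln(2u)]$. One class therefore contains at most

$$\big(k^{1/k}t\big)^{N_0}\;t^{-N}w^{-h}\exp\big(CQu^{4/5}\big)$$

configurations. The first factor is at most one because $t\le t_*$. This comparison between frozen and mobile rods fixes the position of the transition. Summing over the classes,

$$\ln W(N)\le-N\ln t-h\ln w+CQu^{4/5}+C\ln M. \tag{4.10}$$

For the value of $t$ in (4.2), the first two terms equal $M\widehat S(kN/M)$. Dividing by $M$ and letting $L\to\infty$ gives the second bound in (3.4). Theorem 1 is proved. ∎

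# 5. Determination of the Isotherm and of the Statistical Exclusion

Write $\nu=k\theta$ and $\eta=k^2(1-\theta)$ for the numbers of rods and vacancies per $k^2$ sites. From (3.4),

$$E\le C(\ln k+\eta)^{4/5}\qquad\text{and}\qquad E\le C\big(1+\nu^{12/13}\big). \tag{5.1}$$

For $\theta\le1/2$, the second inequality follows from the first term in (3.4). For $\theta>1/2$, use that term when $\eta\ge k^{15/13}$, and the other term otherwise.

## 5.1 Entropy

For $\theta\le1/2$ we have $\widehat S=S^{1D}\ge(\theta/k)\ln k$. Then (3.5) gives $1\le S/\widehat S\le1+\ln2/\ln k$.

For $\theta>1/2$, concavity gives $k^2\widehat S\ge\ln k$. Also $k^2\widehat S\ge k^2S^{1D}\ge\min(\nu,\eta)\ln2$. Together with (3.3) and (5.1), these bounds imply

$$\lim_{k\to\infty}\ \sup_{0<\theta\le1}\left|\frac{S(\theta)}{\widehat S(\theta)}-1\right|=0. \tag{5.2}$$

## 5.2 Adsorption isotherms

**Theorem 2.** *Let $k\to\infty$, with $z$ depending on $k$. Define $t$ by $z=t/w^k$, and let $\theta$ be any equilibrium coverage. Fix $0<c<1$.*

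*(i) If $k^2z\to\infty$ and $w\ge(1+c)w_*$, then $\theta/(1-\theta)\sim kt/w$.*

*(ii) If $w\le(1-c)w_*$, then $1-\theta=O\big(k^{-2}(\ln k)^{4/5}\big)$.*

*Proof.* The coverage maximizes $f(\theta)=k^2S(\theta)+\nu\ln t+\eta\ln w$. By Theorem 1, for every $t'\le t_*$ and $w'=1-t'$,

$$f(\theta)\le\nu\ln(t/t')+\eta\ln(w/w')+E(\theta). \tag{5.3}$$

(i) The maximum of $f$ is nonnegative, as one sees by using $S\ge S^{1D}$ at the coverage (2.4). Take $t'=te^\delta/(w+te^\delta)$ with $0<|\delta|\le\ln(1+c)$. Then $w'\ge w_*$.

Put $U=\eta t+\nu w$. Since $\ln(w+te^\delta)\le\delta t+\delta^2tw$ for $|\delta|\le1$, inequality (5.3) gives

$$0\le\delta(\eta t-\nu w)+\delta^2U+E.$$

Using both signs of $\delta$,

$$\frac{|\eta t-\nu w|}{U}\le|\delta|+\frac{E}{|\delta|\,U}. \tag{5.4}$$

The condition $k^2z\to\infty$ implies $k^2t\to\infty$, so $U\ge\min(k^2t,kw)\to\infty$. If $t\le1/2$, then $U\ge\nu/2$. If $t>1/2$, then $U\ge\frac12\max(\eta,\ln k)$ for large $k$. In both cases (5.1) gives $E/U\to0$. Since $|\delta|$ can be arbitrarily small, $\eta t\sim\nu w$, which is the claim.

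(ii) The maximum is at least $f(1)\ge k\ln(t/t_*)-1-\ln\ln k$. With $t'=t_*$, inequality (5.3) bounds it by $k\ln(t/t_*)-c\eta+E$. Hence $c\eta\le C(\ln k+\eta)^{4/5}+1+\ln\ln k$, and $\eta=O((\ln k)^{4/5})$. ∎

In particular, take $\beta\mu=k\ln[k/(\tau\ln k)]$ with $\tau>0$ fixed. Then $w=(t/z)^{1/k}\sim\tau w_*$, and

$$\lim_{k\to\infty}\frac{k^2(1-\theta)}{\ln k}=\begin{cases}\tau,&\tau>1,\\0,&\tau<1.\end{cases} \tag{5.5}$$

The limiting isotherm is discontinuous at $\tau=1$, with the position and size predicted in [12].

## 5.3 $P_\circ$ and the exclusion spectrum: comparison between statistics

For $t=b/k$ with $b>0$ fixed, Theorem 2 gives $\theta\to b/(1+b)$, while $kz\to be^b$. The coverage is monotone in $z$. So at fixed $\theta\in(0,1)$ we must have $kt\to\theta/(1-\theta)$. By (2.2),

$$\lim_{k\to\infty}P_\circ=\frac{1-\theta}{2}\,e^{-\theta/(1-\theta)},\qquad \lim_{k\to\infty}\frac{\mathcal G}{g}=\frac1\theta\Big[1-\frac{1-\theta}{2}\,e^{-\theta/(1-\theta)}\Big]. \tag{5.6}$$

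The statistics of [3] and [4,5] are both expressed through a function $\tilde d(n)$, with

$$S=2\big[(\tilde d+n)\ln(\tilde d+n)-\tilde d\ln\tilde d-n\ln n\big],\qquad P_\circ=(\tilde d+n)^{\tilde d'+1}\,\tilde d^{\,-\tilde d'}.$$

**Fractional Statistics** takes $\tilde d=1-gn$. At fixed $\theta$ it gives $P_\circ\to(1-\theta)e^{-\theta/(1-\theta)}$, twice the true limit.

**Multiple Exclusion Statistics** takes $\tilde d=e^{-ng_e}-gn\,e^{-g_e/g}$, where $g_e\ge0$ solves $2ge^{-g_e/g}+2g_e=k^2+2k$. Then $g_e\ge k^2/2-k$, so $\tilde d\le e^{-\theta(k-2)/4}$. At fixed $\theta$ its entropy is exponentially small in $k$, whereas the true entropy is asymptotic to $(\theta/k)\ln k$. It also gives $P_\circ\le\tilde d+n\to0$.

Thus the good agreement of the multiple exclusion conjecture for short rods does not extend to long ones. In that limit, (3.2) and (5.6) take its place.

# 6. Saturated Lattices in Higher Dimensions

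Let $S^{(d)}$ be the entropy per site of complete coverings of large cubes in $\mathbb Z^d$ by $k$-mers. The scan of Section 3.3 gives $S^{(d)}\le k^{-1}\ln d$. Dhar and Rajesh [10] conjectured that $S^{(d)}\sim k^{-2}\ln k$ for every fixed $d\ge2$.

In the plane, Lemma 2 rests on the fact that there is at most one disjoint cycle per area $k^2$. Non-planar cycles can be packed much more densely.

**Theorem 3.** *For every $d\ge4$ there is $c_d>0$ such that, for all $k$,*

$$S^{(d)}\ge c_d\,k^{-1-1/(d-2)}. \tag{6.1}$$

*In particular, $k^2S^{(d)}/\ln k\to\infty$.*

## 6.1 Disjoint loops

Put $D=d-1$. In $\mathbb Z^D$, start at the origin and take $k$ steps in each of the directions $e_1,\dots,e_D,-e_1,\dots,-e_D$, in this order. The resulting **loop** has two coverings by $2D$ rods: every side takes its initial corner, or every side takes its final corner.

Call $V\subset\{0,\dots,k-1\}^D$ **admissible** if every nonzero difference $\delta$ of two of its elements satisfies the following conditions:

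- if $\delta$ vanishes outside the coordinates $\{i,i+1\}$, where $1\le i<D$, then $\delta_i\delta_{i+1}<0$;
- if $\delta$ vanishes outside the coordinates $\{1,D\}$, then $\delta_1\delta_D>0$.

We claim that the translates of the loop by an admissible set are disjoint. On the side $F_i$ with direction $e_i$, the coordinates before $i$ equal $k$ and those after $i$ equal $0$. On the side $F_i'$ with direction $-e_i$, these values are exchanged.

Suppose that two translates meet, on sides parallel to $e_i$ and $e_j$ with $i\le j$. Their displacement $\delta$ has all entries smaller than $k$ in absolute value. So $\delta$ vanishes outside $\{i,j\}$, and the two sides agree in all other coordinates. Admissibility excludes $i=j$.

For $i<j$, the only pairs that agree in the other coordinates are $(F_i,F_{i+1})$, $(F_i',F_{i+1}')$, $(F_1,F_D')$ and $(F_1',F_D)$. In the first two pairs the sides leave their common corner with opposite signs, so an intersection requires $\delta_i\delta_{i+1}\ge0$. In the last two they leave it with equal signs, so an intersection requires $\delta_1\delta_D\le0$. Both are excluded, which proves the claim.

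## 6.2 A large admissible set

We adapt the digit construction for comparable triples described in [16]. Let $q=\lfloor k^{1/(D-1)}\rfloor$. For each $j=1,\dots,D$, consider the vectors $a\in\{0,\dots,q-1\}^D$ with $a_j=0$. Among them, let $V_j$ be a largest level set of

$$\sum_{i<j}a_i-\sum_{i>j}a_i .$$

This form takes at most $Dq$ values, so $|V_j|\ge q^{D-2}/D$.

Each $V_j$ is admissible. A difference supported on a pair containing $j$ must vanish. On the other pairs, the form imposes $\delta_i=-\delta_{i+1}$ or $\delta_1=\delta_D$.

Given $(a^1,\dots,a^D)\in V_1\times\dots\times V_D$, let $v_i$ be the integer whose $D-1$ digits in base $q$ are the $a_i^j$ with $j\ne i$, in order of increasing $j$. Then $v_i<k$, and different choices give different vectors $v$. Let $V$ be the set of these vectors.

Suppose that two elements of $V$ differ only on one of the specified pairs of coordinates. Then so do their digit vectors. Take the first $j$ at which these differ. Admissibility of $V_j$ shows that both coordinates differ there, with the required signs. These are the leading differing digits, so they fix the signs of the two differences. Hence $V$ is admissible, and

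$$|V|\ge D^{-D}q^{D(D-2)}\ge c'_D\,k^{D-1-1/(D-1)} \tag{6.2}$$

for some $c'_D>0$.

## 6.3 Completion of the covering

All the loops lie in $\{0,\dots,2k-1\}^D$. Place the same loops in each of $k$ consecutive layers along the $d$-th axis. The sites outside the loops are the same in every layer, so rods parallel to that axis cover them exactly.

Each of the $k|V|$ loops can be covered independently in two ways. This gives $2^{k|V|}$ coverings of a box with $k(2k)^D$ sites. Juxtaposing such boxes gives $S^{(d)}\ge(2k)^{-D}|V|\ln2$, and (6.2) proves (6.1). ∎

For $D=3$, reflecting the second coordinate turns the admissible sets into the 2-comparable sets of Gowers and Long [16]. They construct such sets in $\{1,\dots,n\}^3$ with at least $n^{1.546}$ elements, for arbitrarily large $n$. Their product argument extends this to every $n$, up to a constant factor. For $d=4$, (6.1) therefore improves to $S^{(4)}\ge c\,k^{-1.454}$.

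# 7. Conclusions and Future Perspectives

On the square lattice, the entropy of long $k$-mers is given by (3.2) at every coverage, with the error bound (3.3). The bound is sharp enough to determine the isotherm above the dilute region, the exclusion spectrum (5.6), and the density jump (5.5) conjectured in [12]. In four or more dimensions the saturation entropy exceeds the conjectured law of [10] by a power of $k$.

The results are asymptotic. The constant $C$ has not been optimized, and we make no claim of numerical accuracy for $k\le10$, where the approximations of [4,5] remain useful. The discontinuity (5.5) belongs to the limit $k\to\infty$. We have not proved a singularity at a fixed $k$, the loss of orientational order, or the exponentially small vacancy density predicted in [12] for the dense phase.

The saturation entropy in three dimensions also remains open. The loops of Section 6 exist there, but our completion of the covering uses a fourth direction.

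# References

[1] A. J. Ramirez-Pastor, T. P. Eggarter, V. D. Pereyra and J. L. Riccardo, Phys. Rev. B **59**, 11027 (1999).

[2] F. D. M. Haldane, Phys. Rev. Lett. **67**, 937 (1991).

[3] J. L. Riccardo, A. J. Ramirez-Pastor and F. Romá, Phys. Rev. Lett. **93**, 186101 (2004).

[4] J. J. Riccardo, *Multiple Exclusion Statistics: the k-mers problem*, arXiv:1905.09277.

[5] J. J. Riccardo, J. L. Riccardo, A. J. Ramirez-Pastor and P. M. Pasinetti, Phys. Rev. Lett. **123**, 020602 (2019); arXiv:1906.04300.

[6] J. J. Riccardo et al., *Exclusion statistics for structured particles on topologically correlated states*, I and II, Phys. Rev. E **111** (2025).

[7] A. Ghosh and D. Dhar, EPL **78**, 20003 (2007).

[8] M. Disertori and A. Giuliani, Commun. Math. Phys. **323**, 143 (2013); arXiv:1112.5564.

[9] Q. He, *Rigorous bound on the aspect ratio for the formation of a nematic phase in hard rod and hard rectangle systems on $\mathbb Z^2$*, arXiv:2607.10510.

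[10] D. Dhar and R. Rajesh, Phys. Rev. E **103**, 042130 (2021); arXiv:2012.07223.

[11] N. D. Gagunashvili and V. B. Priezzhev, Teor. Mat. Fiz. **39**, 347 (1979).

[12] A. Shah, D. Dhar and R. Rajesh, Phys. Rev. E **105**, 034103 (2022); arXiv:2109.07881.

[13] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969).

[14] N. Sauer, J. Combin. Theory A **13**, 145 (1972); S. Shelah, Pacific J. Math. **41**, 247 (1972).

[15] H. N. V. Temperley, in *Combinatorics*, London Math. Soc. Lecture Note Series **13**, 202 (1974).

[16] W. T. Gowers and J. Long, *The length of an s-increasing sequence of r-tuples*, arXiv:1609.08688.
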